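\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The maximal order of a resonant saddle\\ is not computable in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the order of the first obstruction to linearizing a polynomial vector field at a
resonant saddle. For a fixed linear part $A$ and degree $n$, its finite values have a maximum
$M(A,n)$. In the plane the known lower bounds for the saddle order are quadratic in $n$.
First, we prove that every resonance $p:-q$ is contained in a fixed rational hyperbolic matrix $A$
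for which $M(A,n)$ eventually exceeds every computable function of $n$.
Second, we show that no algorithm decides whether a polynomial vector field with rational
coefficients is formally, or smoothly, linearizable at a hyperbolic saddle, or whether it has a
formal first integral $x^qy^p+\cdots$. For first integrals, undecidability persists with a fixed
diagonal linear part and algebraic coefficients. With integer eigenvalues we obtain
$M(A,n)\geq 2^{\sqrt n/4}$ in dimension $18$. The planar problem is not settled here.
\end{abstract}

\section{Introduction and main results}
\label{intro}

Consider a planar polynomial system of degree $n$ with a $p:-q$ resonant saddle,
\begin{equation}\label{plane}
\dot x=px+P(x,y),\qquad \dot y=-qy+Q(x,y),
\end{equation}
where $p,q$ are coprime positive integers and $P,Q$ vanish to second order at the origin.
The generalized center problem asks whether (\ref{plane}) has a first integral
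$H=x^qy^p+h.o.t.$ For $p=q=1$ this is the complex form of Poincar\'e's center-focus problem.
If one constructs $H$ term by term, one meets infinitely many polynomial obstructions
$L_1,L_2,\dots$, the saddle values. The index of the first nonzero one is the saddle order.

By Hilbert's Basis Theorem, the finite saddle orders have a maximum $M(p,q,n)$. A computable upper
bound for this number would turn the term by term construction into an algorithm for the center
problem. No such bound is known for general $n$. One has the exact values
$$M(1,1,2)=3,\qquad M(1,2,2)=5$$
(see \cite{Bau,FSZ}), and lower bounds of quadratic growth (see \cite{QY} for weak foci).
In particular, Dong, Liu and Yang \cite{DLY} proved that
$$M(p,q,n)\geq n^2-O(n)$$
for every resonance, and they pointed out that Hilbert's theorem gives no way of finding $M(p,q,n)$.
Their examples have only $O(n)$ free coefficients. The order is large because the resonant terms
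that can occur are sparse.

Neither the term by term construction nor the appeal to Hilbert's theorem is special to the plane.
In this paper we ask how large the order can be in an arbitrary fixed dimension, and whether it can be
bounded effectively. Let $X$ be the polynomial vector field
\begin{equation}\label{sys}
\dot{\mathbf x}=A\mathbf x+f(\mathbf x),\qquad
\mathbf x=(x,y,\xi)\in\mathbb C^d,\qquad A=\diag(p,-q)\oplus B,
\end{equation}
where $f$ has no constant or linear terms. Write $\ord$ for the lowest degree occurring in a formal
series or vector field, with $\ord 0=\infty$, and put
$$\ell(X)=\sup_{\Phi}\ \ord(\Phi_*X-A\mathbf x),\qquad \sigma(X)=\sup_H\ \ord X(H).$$
Here $\Phi$ runs over the formal changes of coordinates tangent to the identity, and $H$ over the
formal series $x^qy^p+h.o.t.$ in all $d$ variables.

We call $\ell(X)$ the \emph{order} of $X$. It is the degree of the first resonant term that cannot
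be removed, and it is infinite exactly when $X$ is formally linearizable. Likewise $\sigma(X)$ is
infinite exactly when $X$ has a formal first integral $x^qy^p+h.o.t.$ A planar saddle of saddle
order $k$ has $\sigma=(k+1)(p+q)$. As in the plane, the finite orders of the fields (\ref{sys}) of
degree at most $n$ have a maximum (Corollary \ref{finite}), which we denote by $M(A,n)$.

These fields have $O(n^d)$ coefficients. Both a count of parameters and the planar examples therefore
suggest that $M(A,n)$ grows polynomially. Our first theorem shows that it need not have any computable
bound. A matrix is called hyperbolic if it has no eigenvalue on the imaginary axis.

\begin{thm}\label{TM1}
For every resonance $p:-q$ there is a rational hyperbolic matrix $A=\diag(p,-q)\oplus B$ such that,
for every computable function $g:\mathbb N\to\mathbb N$,
$$M(A,n)>g(n)\qquad\mbox{for all sufficiently large } n.$$
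These inequalities are realized by fields $X$ with rational coefficients for which
$\sigma(X)=\ell(X)+p+q-1$.
\end{thm}

\begin{remark}
The dimension and the linear part are fixed, and only the degree grows. Thus no tower of exponentials
in $n$, and not even the Ackermann function, bounds the number of normal form coefficients that have
to be checked.
\end{remark}

The next theorem excludes every other algorithm as well, already on a single line in the space of
vector fields of a fixed degree and dimension.

\begin{thm}\label{TM2}
Let $K$ be a computably enumerable set of positive integers. There are polynomial vector fields
$X^0,X^1$ with rational coefficients such that, for every positive integer $a$, the field
$X^0+aX^1$ has the form (\ref{sys}) with hyperbolic linear part, and the following are equivalent:
\begin{itemize}
\item[(i)] $a\notin K$;
\item[(ii)] $X^0+aX^1$ is formally linearizable;
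\item[(iii)] $X^0+aX^1$ is $C^\infty$ linearizable near the origin of $\mathbb R^d$;
\item[(iv)] $X^0+aX^1$ has a formal first integral $x^qy^p+h.o.t.$
\end{itemize}
In particular, each of the properties (ii), (iii), (iv) is algorithmically undecidable for polynomial
vector fields with rational coefficients.
\end{thm}

Formal orbital linearizability follows from (ii) and implies (iv), so it is undecidable too.

The linear parts in these two theorems have Jordan blocks. For the problem of first integrals we can
dispense with them.

\begin{thm}\label{TM3}
For every resonance $p:-q$ there are a real number field $\mathbb K$ and an invertible diagonal matrix
$A=\diag(p,-q,\lambda_3,\dots,\lambda_d)$ over $\mathbb K$ with the following properties.
No algorithm decides whether a field (\ref{sys}) with coefficients in $\mathbb K$ has a formal first
integral $x^qy^p+h.o.t.$ Moreover, for every computable $g$ and all sufficiently large $n$, some such
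field of degree at most $n$ satisfies $g(n)<\sigma(X)<\infty$.
\end{thm}

The proofs of Theorems \ref{TM1}--\ref{TM3} use eigenvalues with irrational ratios. When all the
eigenvalues are integers, as in (\ref{plane}), we still obtain superpolynomial growth.

\begin{thm}\label{TM4}
For every resonance $p:-q$ there is an $18\times18$ matrix $A=\diag(p,-q)\oplus B$, where the
eigenvalues of $B$ belong to $\{0,1,-1\}$, such that
$$M(A,n)\geq 2^{\sqrt n/4}\qquad\mbox{for all sufficiently large } n.$$
\end{thm}

Earlier negative results on singular points concern mainly stability and topological type at
non-hyperbolic points. Arnold \cite{Arn70} and Ilyashenko \cite{Ily} showed that these problems are not
algebraically, respectively analytically, solvable, and Arnold \cite{Arn76} asked whether stability is
algorithmically decidable. Our situation is different. For fixed $A$ and $n$ the linearizable fields
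do form an algebraic set, and what fails is the possibility of finding its equations uniformly in $n$.

The closest earlier work that we know is that of Adler \cite{Adl} and of Denef and Lipshitz
\cite{DL84,DL89}. We take from them the idea of carrying Hilbert's tenth problem into power series
solutions of differential equations. They obtain undecidability of formal solvability for suitable
partial differential equations and systems. Here only the homological equation of a single vector
field is available, and its eigenvalues depend linearly on the exponents.

We get the missing nonlinearity from the theta series
\begin{equation}\label{theta}
\sum_{m\in\mathbb Z}z_1^{m(m+1)/2}z_2^{m(m-1)/2},
\end{equation}
whose exponents lie on a parabola. That theta functions satisfy algebraic differential equations goes
back to Jacobi \cite{Jac}; see \cite{BB} for polynomial dynamical systems attached to the heat
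equation. Our main step is to make (\ref{theta}) appear in the linearizing map of a polynomial vector
field which is linearizable on its whole formal phase space. Resonant terms then correspond to the
solutions of a Diophantine system.

\begin{remark}
Our theorems give no new bound for the planar number $M(p,q,n)$, and we do not decide whether it is
computable. They show that an effective solution of the planar center problem cannot come from an
argument valid for all linear parts. We also leave open analytic linearizability, and formal
linearizability with a diagonal linear part.
\end{remark}

Section \ref{Pre} collects the facts on normal forms and on the homological equation that we need.
The theorems are proved in Section \ref{proofs}.

\section{Preliminaries}
\label{Pre}

We regard vector fields as derivations, and identify the matrix $A$ with the linear field
$A\mathbf x$. In the space of homogeneous vector fields of degree $k\geq2$, choose a complement
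$\mathcal C_k$ to the image of $\ad A$, and a linear right inverse of $\ad A$ on this image.
The usual Poincar\'e--Dulac procedure then brings (\ref{sys}) to a formal normal form
$$A+\sum_{k\geq2}R_k,\qquad R_k\in\mathcal C_k,$$
in which the coefficients of $R_k$ are polynomials in the coefficients of $f$. If $X$ is real, all
these choices and the normalizing transformation can be taken real.

\begin{lemma}\label{NF}
The order $\ell(X)$ is the least $k$ with $R_k\neq0$. It is infinite if and only if $X$ is formally
linearizable.
\end{lemma}

\begin{proof}
If all the $R_k$ vanish, then $X$ is linearizable and $\ell(X)=\infty$. Otherwise let $R_k$ be the
first nonzero one, so that $\ell(X)\geq k$. Every formal map tangent to the identity is the
exponential of a formal field $Z=Z_2+Z_3+\cdots$. If $\ell(X)>k$, then for some such $Z$
$$e^{\ad Z}(A+R_k+\cdots)=A+(\mbox{terms of degree}>k).$$
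The lowest term of $(e^{\ad Z}-1)A$ is the lowest term of $[Z,A]$. Hence $R_k=-[Z_k,A]$, which
contradicts $0\neq R_k\in\mathcal C_k$.
\end{proof}

\begin{corollary}\label{finite}
For given $A$ and $n$, the finite orders of the fields (\ref{sys}) of degree at most $n$ are bounded.
\end{corollary}

\begin{proof}
The ideal generated by the coefficients of all the $R_k$ is generated by finitely many of them.
\end{proof}

All our examples are linear planar saddles driven by another system. Let $Y$ be a polynomial vector
field in the variables $\xi$ and let $F(\xi)$ be a polynomial, both vanishing at the origin.
Denote by $X(Y,F)$ the field
\begin{equation}\label{skew}
\dot x=x\,(p+F(\xi)),\qquad \dot y=-qy,\qquad \dot\xi=Y(\xi).
\end{equation}
It has the form (\ref{sys}), and its linear part does not depend on $F$.

\begin{definition}
We put $\nu(Y,F)=\sup_G\ \ord\,(F-Y(G))$, where $G$ runs over $\mathbb C[[\xi]]$.
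\end{definition}

If $\nu(Y,F)=\infty$, then $F=Y(G)$ for some $G$. Indeed, the solutions modulo terms of degree $\geq k$
form a nonempty affine space of finite dimension, and an inverse sequence of such spaces has a
nonempty limit. For the same reason $\sigma(X)=\infty$ implies the existence of a formal first
integral.

\begin{lemma}\label{skewlemma}
Let $X=X(Y,F)$ and $\nu=\nu(Y,F)$. Then $\sigma(X)=\nu+p+q$. If $Y$ is formally linearizable, then
also $\ell(X)=\nu+1$.
\end{lemma}

\begin{proof}
We may always assume $G(0)=0$. For $H=x^qy^pe^{-qG}$ we have $X(H)=qH\,(F-Y(G))$, so
$\sigma\geq\nu+p+q$. Conversely, let $H=x^qy^p+h.o.t.$, and let $h(\xi)$ be the coefficient of
$x^qy^p$ in $H$. Then $h(0)=1$, and the coefficient of $x^qy^p$ in $X(H)$ is
$$Y(h)+qFh=qh\,\bigl(F+Y(q^{-1}\log h)\bigr).$$
Its order is at most $\nu$, so $\sigma\leq\nu+p+q$.

If $\ord(\Phi_*X-A)\geq k$, then $H=(x^qy^p)\circ\Phi$ satisfies $\ord X(H)\geq k-1+p+q$. Therefore
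$\ell\leq\nu+1$. Finally, suppose that a map $\Psi$ tangent to the identity linearizes $Y$. In the
coordinates $\tilde x=xe^{-G}$, $y$, $\Psi(\xi)$, the only nonlinear part of $X$ is
$\tilde x\,(F-Y(G))\,\partial_{\tilde x}$. Hence $\ell\geq\nu+1$.
\end{proof}

The number $\nu$ is easy to read off in linearizing coordinates.

\begin{lemma}\label{support}
Suppose that there are formal coordinates $(z,\eta)$ such that $Y(z_i)=\lambda_iz_i$ and each
$Y(\eta_j)$ is a linear combination of $\eta_1,\dots,\eta_{j-1}$. Suppose also that
$$F=\sum_{k\in E}z^kc_k(\eta),\qquad c_k(0)\neq0,$$
for some set $E$ of multi-indices. Then
$$\nu(Y,F)=\min\{\,|k| : k\in E,\ \langle\lambda,k\rangle=0\,\},$$
where $\min\emptyset=\infty$.
\end{lemma}

\begin{proof}
We have $Y(z^kh(\eta))=z^k(\langle\lambda,k\rangle+\mathcal N)h$, where $\mathcal N$ is nilpotent on
the homogeneous polynomials of each degree. So the sum of the terms of $F$ with
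$\langle\lambda,k\rangle\neq0$ has the form $Y(G)$. This proves the inequality $\geq$.

The subspace $\eta=0$ is invariant, and $Y$ is diagonal on it. Hence, for any $G$, the restriction of
$Y(G)$ to $\eta=0$ contains no monomial $z^k$ with $\langle\lambda,k\rangle=0$. Every such monomial
with $k\in E$ therefore occurs in $F-Y(G)$. This proves the inequality $\leq$.
\end{proof}

The last two lemmas of this section adjust the field of coefficients and the linear part.

\begin{lemma}\label{rational}
Let $Y$ and $F$ have coefficients in a number field $\mathbb K=\mathbb Q(\vartheta)$. There are a field
$Y'$ and a polynomial $F'$ with rational coefficients and of the same degrees, depending
$\mathbb Q$-linearly on $Y$ and on $F$ respectively, such that $\nu(Y',F')=\nu(Y,F)$. The eigenvalues
of $Y'$ at the origin are those of the conjugates of $Y$. If $Y$ is formally linearizable, so is $Y'$.
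\end{lemma}

\begin{proof}
Let $\rho=[\mathbb K:\mathbb Q]$. Substitute $\xi=\sum_{j<\rho}\vartheta^j\xi^{(j)}$ in
$\dot\xi=Y(\xi)$ and compare the coefficients of $1,\vartheta,\dots,\vartheta^{\rho-1}$. This defines
$Y'$. Let $\tau$ run over the embeddings of $\mathbb K$ in $\mathbb C$. In the linear coordinates
$\xi_\tau=\sum_j\tau(\vartheta)^j\xi^{(j)}$, the field $Y'$ is the direct product of the conjugates
$Y^\tau$. The polynomial $F'=\sum_\tau F^\tau(\xi_\tau)$ has rational coefficients in the $\xi^{(j)}$.

Each $\tau$ extends to an automorphism of $\mathbb C$, so conjugation preserves $\nu$ and
linearizability. Adding approximate solutions on the factors gives $\nu(Y',F')\geq\nu(Y,F)$.
Restricting to one factor gives the opposite inequality.
\end{proof}

Now let $Y$ be a field in $\xi_1,\dots,\xi_s$ with linear part $B$. Take a number $\mu$ and positive
integers $k_1\leq\dots\leq k_s$. Put $\xi_j=v^{k_j}\omega_j$, and define a field $\widetilde Y$ and a
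polynomial $\widetilde F$ in the variables $(v,\omega)$ by
\begin{equation}\label{shift}
\dot v=-\mu v,\qquad \dot\omega_j=k_j\mu\,\omega_j+v^{-k_j}Y_j(\xi),\qquad \widetilde F=F(\xi).
\end{equation}

\begin{lemma}\label{shiftlemma}
(a) If all $k_j=1$, then $\widetilde Y$ is polynomial with linear part $(-\mu)\oplus(B+\mu I)$, and it
is formally linearizable whenever $Y$ is.

(b) If $B$ is upper triangular and $k_j=s+j$, then $\widetilde Y$ is polynomial with linear part
$\diag(-\mu,B_{11}+k_1\mu,\dots,B_{ss}+k_s\mu)$.

In both cases $\nu(Y,F)\leq\nu(\widetilde Y,\widetilde F)\leq(k_s+1)\,\nu(Y,F)$.
\end{lemma}

\begin{proof}
In both cases $2k_1>k_s$, so each nonlinear term of $Y$ gives a polynomial term of (\ref{shift})
divisible by $v$. The linear term $B_{ji}\xi_i$ gives $B_{ji}v^{k_i-k_j}\omega_i$. This proves the
assertions on the linear parts. In case (a), if $\Psi$ linearizes $Y$, then
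$(v,\Psi(v\omega)/v)$ linearizes $\widetilde Y$.

The map $(v,\omega)\mapsto\xi$ sends $\widetilde Y$ to $Y$, which gives the first inequality. For the
second, give $v$ the weight $1$ and $\omega_j$ the weight $-k_j$. The field $\widetilde Y$ preserves
weights, and the series of weight zero are exactly the series in $\xi$. So the part of weight zero of
$\widetilde F-\widetilde Y(\widetilde G)$ equals $F-Y(G)$ for some $G(\xi)$. If $\nu=\nu(Y,F)$ is
finite, this part contains a monomial of degree at most $\nu$ in $\xi$, and hence of degree at most
$(k_s+1)\nu$ in $(v,\omega)$.
\end{proof}

\section{Proof of Theorems}
\label{proofs}

For $m\in\mathbb Z$ put
$$\theta_m=z_1^{m(m+1)/2}z_2^{m(m-1)/2}.$$
These monomials are distinct. The sum of the two exponents of $\theta_m$ is $m^2$, and their difference
is $m$. All four theorems rest on the following lemma, which is proved by an explicit construction in
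Subsection \ref{block}.

\begin{lemma}\label{key}
On $\mathbb C^8$, with $z_1,z_2$ as the first two coordinates, there are polynomial vector fields $D,T$
vanishing at the origin and a polynomial $\varphi$ of degree one, all with integer coefficients, and
there are formal series $\eta_1,\dots,\eta_6$, such that:
\begin{itemize}
\item[(i)] $(z_1,z_2,\eta_1,\dots,\eta_6)$ is a system of formal coordinates at the origin,
$$Dz_1=z_1,\quad Dz_2=-z_2,\qquad Tz_1=z_1,\quad Tz_2=z_2,$$
and $D\eta_j$, $T\eta_j$ are linear combinations of $\eta_1,\dots,\eta_{j-1}$;
\item[(ii)] $\varphi=\sum_{m\in\mathbb Z}\theta_m\,c_m(\eta)$, where $c_m(0)=1$ for all $m$;
\item[(iii)] the components of $D$ and $T$ have degree at most $4$, and degree at most $2$ in
$(z_1,z_2)$.
\end{itemize}
\end{lemma}

In particular $\alpha D+\beta T$ is formally linearizable for all constants $\alpha,\beta$, and it
multiplies $\theta_m$ by $\alpha m+\beta m^2$.

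\subsection{Proof of Theorem \ref{TM1} and Theorem \ref{TM2}}
\label{main}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: for every computably
enumerable set $K$ of positive integers there is a polynomial $U$ with integer coefficients such that
a positive integer $a$ belongs to $K$ if and only if $U(a,\cdot)=0$ has a solution in integers.
We need it in the following form.

\begin{lemma}\label{dioph}
For every such $K$ there are polynomials
$$S_j(m)=\sum_{i=1}^r(a_{ji}m_i+b_{ji}m_i^2),\qquad a_{ji},b_{ji}\in\mathbb Z,\quad 0\leq j<\rho,$$
with $\rho\geq2$, such that a positive integer $a$ belongs to $K$ if and only if the system
\begin{equation}\label{Sa}
S_0(m)=a,\qquad S_1(m)=1,\qquad S_2(m)=\dots=S_{\rho-1}(m)=0
\end{equation}
has a solution $m\in\mathbb Z^r$.
\end{lemma}

\begin{proof}
Introduce an unknown for each intermediate result in an evaluation of $U$. The equation $U=0$ becomes
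a system consisting of $m_1=a$, $m_2=1$ and equations of the types $m_k=0$, $m_i+m_j=m_k$ and
$m_im_j=m_k$. Using a new unknown $m_l$, replace each equation of the last type by
$m_l-m_i-m_j=0$ and $m_l^2-m_i^2-m_j^2-2m_k=0$.
\end{proof}

Let $W(a)$ be the least value of $\sum m_i^2$ on the solutions of (\ref{Sa}), with $W(a)=\infty$ if
$a\notin K$. Put $\vartheta=2^{1/\rho}$, $\mathbb K=\mathbb Q(\vartheta)$ and
$$\alpha_i=\sum_j a_{ji}\vartheta^j,\qquad \beta_i=\sum_j b_{ji}\vartheta^j.$$
Since $1,\vartheta,\dots,\vartheta^{\rho-1}$ are linearly independent over $\mathbb Q$, system
(\ref{Sa}) is equivalent to the single equation
\begin{equation}\label{res}
\sum_{i=1}^r(\alpha_im_i+\beta_im_i^2)-a-\vartheta=0.
\end{equation}
Take $r$ copies $(D_i,T_i,\varphi_i)$ of the objects of Lemma \ref{key} in separate variables, and put
$$Z=\sum_{i=1}^r(\alpha_iD_i+\beta_iT_i),\qquad \Theta=\varphi_1\cdots\varphi_r.$$

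For Theorem \ref{TM1} we need a set $K$ for which $W$ is often finite and very large. Fix an effective
numbering of Turing machines, and let $K_0$ be the set of the integers $a=2^i(2j+1)$ such that the
$i$-th machine halts on the input $a$. This set is computably enumerable.

\begin{lemma}\label{large}
Let $K=K_0$, let $g$ be computable and let $C$ be a positive integer. For every sufficiently large $n$
there is a positive integer $a\leq n/C$ with $g(n)<W(a)<\infty$. In particular $K_0$ is not computable.
\end{lemma}

\begin{proof}
Put $h(a)=\max\{g(k):k\leq2Ca\}$. The inequality $W(a)\leq h(a)$ can be tested by a finite search. So
there is a machine, with number $i$ say, which halts on the input $a$ exactly when $W(a)>h(a)$.
For every $a=2^i(2j+1)$ we then have
$$W(a)<\infty\iff a\in K_0\iff W(a)>h(a).$$
The first and the last condition cannot both fail, so both hold. For large $n$, the interval
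$[n/(2C),n/C]$ contains such an $a$, and then $h(a)\geq g(n)$.

If $K_0$ were computable, so would be the function $g(n)=\sum_{a\in K_0,\,a\leq n}W(a)$. This
contradicts what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM1}]
Take $K=K_0$. With two further variables $\zeta_0,\zeta_1$, put
\begin{equation}\label{YF}
Y=Z-\zeta_0\partial_{\zeta_0}-\vartheta\zeta_1\partial_{\zeta_1},\qquad
F_a=\zeta_0^a\,\zeta_1\Theta.
\end{equation}
By Lemma \ref{key}, the field $Y$ is formally linearizable, and the pair $(Y,F_a)$ satisfies the
hypotheses of Lemma \ref{support}. The diagonal coordinates are $\zeta_0,\zeta_1$ and the $r$ copies of
$z_1,z_2$. The set $E$ is indexed by $m\in\mathbb Z^r$. The monomial with index $m$ has degree
$a+1+\sum m_i^2$, and its eigenvalue is the left-hand side of (\ref{res}). Therefore
\begin{equation}\label{nu}
\nu(Y,F_a)=a+1+W(a).
\end{equation}

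Apply Lemma \ref{rational}, and then Lemma \ref{shiftlemma}(a) with an integer $\mu$ larger than the
moduli of all the eigenvalues of $Y'$. We obtain a formally linearizable field $\widetilde Y$,
independent of $a$ and with hyperbolic linear part, and polynomials $\widetilde F_a$ of degree at most
$2(a+1+r)$. All of them have rational coefficients.

The fields $X_a=X(\widetilde Y,\widetilde F_a)$ have a common rational hyperbolic linear part $A$, and
$\deg X_a\leq Ca$ for some integer $C$ independent of $a$. By (\ref{nu}) and Lemmas \ref{skewlemma},
\ref{rational} and \ref{shiftlemma}, for $a\in K_0$ we have
$$W(a)<\ell(X_a)<\infty,\qquad \sigma(X_a)=\ell(X_a)+p+q-1.$$
Lemma \ref{large} now gives $M(A,n)>g(n)$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM2}]
Let $K$ be arbitrary. This time we put the parameter into an eigenvalue:
$$Y_a=Z-(a+\vartheta)\,\zeta\partial_\zeta,\qquad F=\zeta\,\Theta.$$
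As before, $Y_a$ is formally linearizable and $\nu(Y_a,F)=1+W(a)$. This number is infinite exactly
when $a\notin K$.

Apply Lemma \ref{rational}. The real parts of the eigenvalues of all the fields $Y_a'$, $a\geq1$, form
a set with finitely many points in each bounded interval. Choose a rational $\mu>0$ such that $-\mu$
is not in this set, and apply Lemma \ref{shiftlemma}(a). The fields $X(\widetilde Y_a,\widetilde F)$
have rational coefficients and hyperbolic linear parts. They depend affinely on $a$, so they have the
form $X^0+aX^1$. By Lemma \ref{skewlemma}, conditions (i), (ii) and (iv) are equivalent.

Taking Taylor series shows that (iii) implies (ii). If (ii) holds, then by Lemma \ref{NF} there is a
real formal linearization. By the theorem of Sternberg and Chen \cite{Chen}, two $C^\infty$ vector
fields which are formally conjugate at a hyperbolic singular point are $C^\infty$ conjugate near that
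point. This gives (iii). The last assertion of the theorem follows by taking $K=K_0$.
\end{proof}

\subsection{Proof of Theorem \ref{TM3} and Theorem \ref{TM4}}

\begin{proof}[Proof of Theorem \ref{TM3}]
We start again from (\ref{YF}). The eigenvalues of $Y$ are $0$, $\beta_i\pm\alpha_i$, $-1$ and
$-\vartheta$, and they lie in the real field $\mathbb K$. So a linear change of coordinates over
$\mathbb K$ makes the linear part of $Y$ upper triangular. Apply Lemma \ref{shiftlemma}(b) with a large
integer $\mu$.

The fields $X_a=X(\widetilde Y,\widetilde F_a)$ have coefficients in $\mathbb K$ and a common
invertible diagonal linear part $A$. They can be computed from $a$, and $\deg X_a\leq Ca$ for some
integer $C$. By (\ref{nu}) and Lemmas \ref{skewlemma} and \ref{shiftlemma}, the number $\sigma(X_a)$ is
finite exactly when $a\in K_0$, and in that case it exceeds $W(a)$. Both assertions now follow from
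Lemma \ref{large}.
\end{proof}

For Theorem \ref{TM4} we use a known family of Pell equations with large least solutions
(see \cite{Lag}). We include the short proof.

\begin{lemma}\label{pell}
Let $N=5^{2k+1}$. The equation $m_1^2-Nm_2^2=-1$ has integer solutions, and all of them satisfy
$m_1^2+Nm_2^2>\frac12\,16^{5^k}$.
\end{lemma}

\begin{proof}
The positive solutions of $m^2-5l^2=-1$ are given by $m+l\sqrt5=(2+\sqrt5)^j$ with $j$ positive and
odd. Here
$$l=\sum_{i\geq0}\frac{j}{2i+1}\binom{j-1}{2i}2^{j-2i-1}5^i.$$
Each term with $i\geq1$ is divisible by a higher power of $5$ than the term with $i=0$. Hence
$5^k\mid l$ if and only if $5^k\mid j$. So our equation is solvable, and each solution satisfies
$$2(m_1^2+Nm_2^2)\geq\bigl(|m_1|+|m_2|\sqrt N\bigr)^2\geq(2+\sqrt5)^{2\cdot5^k}>16^{5^k}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM4}]
Let $N=5^{2k+1}$. Define a field $\widehat T$ on a second copy of $\mathbb C^8$, with first coordinates
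$\hat z_1,\hat z_2$, as follows. We put $\widehat T\hat z_i=-\hat z_i$. The other six components are
those of $-NT$, with $z_i$ replaced by $\hat z_i^N$. The map which sends $\hat z_i$ to
$z_i=\hat z_i^N$ and keeps the other coordinates then sends $\widehat T$ to $-NT$. The pull-backs of
the $\eta_j$, together with $\hat z_1,\hat z_2$, are formal coordinates which linearize $\widehat T$.
Let $\widehat\varphi$ be the pull-back of $\varphi$.

On $\mathbb C^{16}$ put $Y=T+\widehat T$ and $F=z_1\varphi\widehat\varphi$. Lemmas \ref{support} and
\ref{pell} give
$$\tfrac12\,16^{5^k}<\nu(Y,F)=\min\{1+m_1^2+Nm_2^2 : 1+m_1^2-Nm_2^2=0\}<\infty.$$
By Lemma \ref{key}(iii), the field $X(Y,F)$ on $\mathbb C^{18}$ has degree at most $2N+2$.

Let $\mathcal N$ be the linear part of the restriction of $T$ to $z_1=z_2=0$. It is nilpotent. Since
$N>1$, the linear part of $\widehat T$ is $(-I_2)\oplus(-N\mathcal N)$, and $-N\mathcal N$ is similar
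to $\mathcal N$. So, after a linear change of coordinates, the linear part $A$ of $X(Y,F)$ does not
depend on $k$.

Given a large $n$, take the largest $k$ with $2N+2\leq n$. Then $5^k>\sqrt{(n-2)/250}$. Since
$4/\sqrt{250}>1/4$, Lemma \ref{skewlemma} gives
$$M(A,n)>\tfrac12\,2^{4\sqrt{(n-2)/250}}\geq2^{\sqrt n/4}$$
for all large $n$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
\label{block}

We use the coordinates $(z_1,z_2,w_1,w_2,\kappa,e,u,\varphi)$ on $\mathbb C^8$, and work at the point
$$o=(0,0,1,1,1,0,0,1),$$
which is moved to the origin by a translation at the end. With the abbreviations
$$s=z_1w_1,\qquad t=z_2w_2,\qquad b=e+s+t,$$
define $D$ and $T$ by their values on the coordinates:
$$
\begin{array}{c|c|c}
 & D & T\\ \hline
z_1 & z_1 & z_1\\
z_2 & -z_2 & z_2\\
w_1 & w_1(\kappa-1) & w_1(\kappa^2+2u\kappa+4e+8t-1)\\
w_2 & -w_2(\kappa-1) & w_2(\kappa^2-2u\kappa+4e+8s-1)\\
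\kappa & 2(t-s) & 2\kappa(e-s-t)+4u(t-s)\\
e & 0 & 2e^2-8st\\
u & b & \kappa(s-t)+2ub\\
\varphi & u\varphi & (b+u^2)\varphi
\end{array}
$$
Both fields vanish at $o$ and satisfy (iii). One may think of $\varphi$ as a theta function, and of $D$
and $T$ as the derivatives with respect to its argument and its modulus. The proof does not use this
interpretation.

\begin{proof}[Proof of Lemma \ref{key}]
\emph{Step 1: the fields commute.} From the table,
\begin{align*}
Ds&=\kappa s, & Ts&=s(\kappa^2+2u\kappa+4e+8t),\\
Dt&=-\kappa t, & Tt&=t(\kappa^2-2u\kappa+4e+8s).
\end{align*}
In particular $D(st)=0$ and $Db=\kappa(s-t)$. Clearly $[D,T]$ annihilates $z_1$, $z_2$ and $e$.
It annihilates $w_1$, $w_2$ and $\varphi$ because
\begin{gather*}
D(\kappa^2+2u\kappa+4e+8t)=T\kappa,\qquad D(\kappa^2-2u\kappa+4e+8s)=-T\kappa,\\
D(b+u^2)=Tu.
\end{gather*}
For the two remaining coordinates one finds
\begin{align*}
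DT\kappa=TD\kappa&=2(t-s)(\kappa^2+4e)-4u\kappa(s+t),\\
DTu=TDu&=(\kappa^2+4e)(s+t)+2u\kappa(s-t)+2e^2+8st.
\end{align*}
Thus $[D,T]=0$. The table also gives the heat equation
\begin{equation}\label{heat}
T\varphi=D^2\varphi.
\end{equation}

\emph{Step 2: linearization on the invariant subspace $z_1=z_2=0$.} On this subspace $s=t=0$, so
$$D\kappa=De=0,\quad Du=e,\qquad T\kappa=2e\kappa,\quad Te=2e^2,\quad Tu=2eu.$$
The functions
$$\chi_1=\tfrac12\log\frac{w_1}{w_2},\qquad \chi_2=\tfrac12\log(w_1w_2)-2\log\kappa,\qquad
\chi_3=\log\varphi-\tfrac12\log\kappa$$
vanish at $o$ and satisfy
\begin{align*}
D\chi_1&=\kappa-1, & D\chi_2&=0, & D\chi_3&=u,\\
T\chi_1&=2u\kappa, & T\chi_2&=\kappa^2-1, & T\chi_3&=u^2.
\end{align*}
We define six functions $\bar\eta_j$ by the first column of the next table. The other two columns
follow directly from the formulas above.
$$
\begin{array}{l|c|c}
 & D & T\\ \hline
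\bar\eta_1=e/\kappa & 0 & 0\\
\bar\eta_2=\kappa-1/\kappa-2e\chi_2/\kappa & 0 & 4\bar\eta_1\\
\bar\eta_3=\chi_2/\kappa & 0 & \bar\eta_2\\
\bar\eta_4=u+u/\kappa-e\chi_1/\kappa & 2\bar\eta_1 & 0\\
\bar\eta_5=\chi_1+\chi_1/\kappa-2u\chi_2/\kappa & \bar\eta_2 & 2\bar\eta_4\\
\bar\eta_6=2\chi_3-u\chi_1/\kappa & \bar\eta_4 & 0
\end{array}
$$
These functions vanish at $o$. Their differentials there are $de$, $2\,d\kappa$, $d\chi_2$, $2\,du$,
$2\,d\chi_1$ and $2\,d\chi_3$, which are independent. So the $\bar\eta_j$ are coordinates on the
subspace, and in them $D$ and $T$ are linear and nilpotent.

\emph{Step 3: proof of (i).} Let $\mathcal O$ be the ring of formal series at $o$, with maximal ideal
$\mathfrak m$. Each quotient $\mathcal O/\mathfrak m^k$ is the direct sum of the joint generalized
eigenspaces of the commuting operators $D,T$, and these decompositions are compatible as $k$ varies.
So every series is an $\mathfrak m$-adically convergent sum of components, indexed by pairs of
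eigenvalues, which we call weights. Since $D$ and $T$ are derivations, weights add under
multiplication.

By Step 2, only the weight $(0,0)$ occurs in $\mathcal O/(z_1,z_2)$. Regard $\bar\eta_j$ as an element
of $\mathcal O$ independent of $z_1,z_2$, and let $\eta_j$ be its component of weight $(0,0)$. Then
$\eta_j\equiv\bar\eta_j$ modulo $(z_1,z_2)$, so $(z,\eta)$ is a system of formal coordinates.

The monomial $z_1^iz_2^j\eta^k$ has weight $(i-j,i+j)$. Hence the series of weight $(0,0)$ are exactly
the series in $\eta$, and such a series is determined by its restriction to $z_1=z_2=0$. This applies
to $D\eta_j$ and $T\eta_j$. Therefore the $\eta_j$ satisfy the same linear equations as the
$\bar\eta_j$, which proves (i).

\emph{Step 4: the exponents occurring in $\varphi$.} Write
$\varphi=\sum z_1^iz_2^j\,c_{ij}(\eta)$. The operator $T-D^2$ acts on the coefficient $c_{ij}$ as the
scalar $(i+j)-(i-j)^2$ plus an operator which is nilpotent on the homogeneous polynomials of each
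degree. By (\ref{heat}), we get $c_{ij}=0$ unless $i+j=m^2$, where $m=i-j$. Thus
$\varphi=\sum_m\theta_mc_m(\eta)$.

\emph{Step 5: proof that $c_m(0)=1$.} The functions $e$, $st$ and $I=\kappa^2+4(s+t)$ are annihilated
by $D$. From $D^2b=\kappa^2(s+t)-2(s-t)^2$ we obtain
\begin{equation}\label{wp}
D^2b+6b^2=\gamma_1b+\gamma_0,\qquad \gamma_1=I+12e,\qquad \gamma_0=8st-eI-6e^2.
\end{equation}
From now on we restrict all functions to the invariant formal plane $\eta=0$, and write $c_m$ for
$c_m(0)$. On this plane $D=z_1\partial_{z_1}-z_2\partial_{z_2}$. So $e$, $\gamma_0$ and $\gamma_1$ are
series in $z_1z_2$, with constant terms $0$, $0$ and $1$ respectively.

We have $c_0=\varphi(o)=1$. Comparing the linear terms in $D^2\log\varphi=b=e+s+t$ gives
$c_1=c_{-1}=1$. The equality $b=D^2\log\varphi$ also gives the bilinear identities of Hirota
\cite{Hir}:
\begin{align*}
2\varphi^2b&=2\bigl(\varphi D^2\varphi-(D\varphi)^2\bigr)
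=\sum_{m,l}(m-l)^2c_mc_l\theta_m\theta_l,\\
2\varphi^2(D^2b+6b^2)&=2\bigl(\varphi D^4\varphi-4D\varphi\,D^3\varphi+3(D^2\varphi)^2\bigr)\\
&=\sum_{m,l}(m-l)^4c_mc_l\theta_m\theta_l.
\end{align*}
Multiply (\ref{wp}) by $2\varphi^2$, and take the terms on which $D$ has the eigenvalue $2k$. Since
$\theta_{k+j}\theta_{k-j}=\theta_k^2(z_1z_2)^{j^2}$, we get, for every $k\in\mathbb Z$,
$$\sum_{j\in\mathbb Z}\bigl(16j^4-4j^2\gamma_1-2\gamma_0\bigr)\,c_{k+j}c_{k-j}\,(z_1z_2)^{j^2}=0.$$
Let $\delta$ be the coefficient of $z_1z_2$ in $\gamma_0$. The coefficient of $z_1z_2$ in the last
identity gives
$$24\,c_{k+1}c_{k-1}=2\delta\,c_k^2.$$
For $k=0$ this shows that $\delta=12$. Hence $c_{k+1}c_{k-1}=c_k^2$ for all $k$, and by induction
$c_m=1$ for all $m\in\mathbb Z$. This proves (ii) and completes the proof.
\end{proof}

\end{document}
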